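\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,fullpage,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Random walk on the range of random walk\\ by the method of moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Croydon's quenched and annealed scaling limits for the random walk on the range of a simple random walk in $\mathbb{Z}^d$, $d\geq5$. By repeatedly solving a Poisson equation, we construct functions on the range that play the part of the even monomials on a half-line. The binomial theorem gives their expectations exactly, and the limits of these are the moments of reflected Brownian motion. Exact asymptotics for the return probability follow in a few more lines.
\end{abstract}

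\section{Introduction}

Let $S=(S_n)_{n\geq0}$ be a simple random walk on $\mathbb{Z}^d$ with $S_0=0$, and write $\mathbf{P}$ for its law. The path of $S$ traces out a graph $\G$, given by
\[V(\G):=\{S_n:n\geq0\},\qquad E(\G):=\{\{S_n,S_{n+1}\}:n\geq0\},\]
whose graph distance and degree function we denote by $d_\G$ and $\deg_\G$. On this graph we run a second walk $X=(X_n)_{n\geq0}$, which moves at each step to a uniformly chosen neighbour in $\G$. Its transition operator is $P_\G$, and its quenched law from $x$ is $\mathbf{P}^\G_x$. The annealed law $\mathbb{P}$ is obtained by sampling $S$ from $\mathbf{P}$ and then $X$ from $\mathbf{P}_0^\G$.

In high dimensions the loops of $S$ are short, and so $\G$ resembles a half-line on large scales. The main theorem of Croydon \cite[Theorem 1.1]{C09} shows that $X$ behaves accordingly, and our purpose is to give a simpler proof of it. Below, $B$ and $W^{(d)}$ are independent standard Brownian motions from the origin in $\mathbb{R}$ and $\mathbb{R}^d$, and processes converge in the Skorokhod topology on $[0,\infty)$.

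\begin{thm}\label{main}
For each $d\geq5$ there are deterministic constants $\kappa_1,\kappa_2\in(0,\infty)$ such that the following hold as $n\to\infty$.\\
(a) For $\mathbf{P}$-a.e.\ $\G$, under $\mathbf{P}_0^\G$,
\[\left(n^{-1/2}d_\G(0,X_{\lfloor nt\rfloor})\right)_{t\geq0}\Rightarrow\left(|B_{\kappa_1t}|\right)_{t\geq0}.\]
(b) Under $\mathbb{P}$,
\[\left(n^{-1/4}X_{\lfloor nt\rfloor}\right)_{t\geq0}\Rightarrow\left(W^{(d)}_{|B_{\kappa_2t}|}\right)_{t\geq0}.\]
\end{thm}

We know of two earlier approaches. The proof in \cite{C09} starts on the range of a two-sided walk conditioned to have a cut-time at $0$. It applies the martingale central limit theorem and the environment seen from the particle to the chain of visits to cut-points, and proves a law of large numbers for the times of these visits. It then removes the conditioning, and returns to $\G$ by means of two time-changes and a heat kernel bound. The second approach \cite[Section 8.2]{C18} is shorter, but only because it checks the hypotheses of a general convergence theorem for processes associated with resistance forms, whose proof contains the analysis of $X$. Croydon and Shiraishi \cite{CS} used the same theorem to settle the case $d=4$, which we do not consider.

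The argument here deals directly with $X$ on one fixed graph $\G$. Let $L:=P_\G-I$. We construct functions $u_0=1,u_1,u_2,\dots$ on $V(\G)$ such that $Lu_k=u_{k-1}$ and $u_k(S_n)$ is asymptotic to a constant multiple of $n^{2k}$. Since $Lu_0=0$, expanding $(I+L)^m$ gives
\begin{equation}\label{binom}
\mathbf{E}_x^\G u_k(X_m)=\sum_{j=0}^k\binom{m}{j}u_{k-j}(x).
\end{equation}
After rescaling, this becomes the formula for the even moments of a Gaussian variable. Even moments determine the law of its modulus, and so the reflection at the origin needs no separate treatment. The case $k=1$ also provides the bound needed for tightness. No conditioning, auxiliary chain, time-change or martingale limit theorem is involved, and the ergodic theorem is applied only to bounded functions of the i.i.d.\ steps of $S$. The other results we quote are the bound $\mathbf{P}(S_n=0)=O(n^{-d/2})$, Donsker's theorem, the method of moments and Aldous's tightness criterion.

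Several ingredients are borrowed. The use of the cut-times of a two-sided walk to obtain linear growth of volume, resistance and distance is from \cite{C09}, which builds on \cite{BSZ}. The $u_k$ are graph analogues of the iterated integrals in Krein's theory of strings \cite[Chapter 5]{DM}, and of moment functions on hypergroups \cite{Zeuner}. Moment proofs of diffusion limits for chains on a half-line go back at least to Lamperti \cite{Lamperti}. What we add is the observation that such functions can be built on $\G$ with very crude control of its loops (Lemma \ref{poisson}), and that they are enough to prove the theorem.

As a by-product we obtain the following. Since $1\leq\deg_\G(0)\leq2d$, it contains the two-sided bound of \cite[Theorem 1.2]{C09}. (A general route from scaling limits to local limits is given in \cite{CH}.)

\begin{thm}\label{return}
For each $d\geq5$ there is a deterministic $\gamma\in(0,\infty)$ such that, for $\mathbf{P}$-a.e.\ $\G$,
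\[\lim_{n\to\infty}n^{1/2}\,\mathbf{P}_0^\G(X_{2n}=0)=\gamma\deg_\G(0).\]
\end{thm}

Section \ref{erg} proves the facts we need about $\G$, and Section \ref{scal} constructs the $u_k$ and deduces both theorems. Throughout, $d\geq5$.

\section{Ergodic averages between cut-times}\label{erg}

Extend $S$ to a walk $(S_n)_{n\in\mathbb{Z}}$ with i.i.d.\ steps, write $S_I:=\{S_n:n\in I\}$, and let
\[\mathcal{T}:=\left\{n\in\mathbb{Z}:S_{(-\infty,n]}\cap S_{(n,\infty)}=\emptyset\right\}\]
be its set of cut-times. Negative times serve only to make certain sequences stationary, and $\G$ remains the one-sided graph. The first lemma is classical (see \cite{ET} and \cite{Lawler}), and we recall the last-intersection proof.

\begin{lem}\label{cut}
We have $q:=\mathbf{P}(0\in\mathcal{T})>0$. Almost surely, $\mathcal{T}$ is unbounded in both directions, and its positive elements $T_1<T_2<\dots$ satisfy $k/T_k\to q$. In particular, $T_{k+1}/T_k\to1$.
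\end{lem}
\begin{proof}
The expected number of pairs $i,j\geq0$ with $S_{-i}=S_j$ is
\[N:=\sum_{n\geq0}(n+1)\mathbf{P}(S_n=0),\]
which is finite because $d\geq5$. Taking such a pair with $j$ maximal, we see that almost surely one of the events $\{S_{-i}=S_j,\ S_{(-\infty,-i]}\cap S_{(j,\infty)}=\emptyset\}$ occurs. By independence of the steps, this event has probability $q\mathbf{P}(S_{-i}=S_j)$, and so $1\leq qN$. The rest is the ergodic theorem for $(\one_{\{n\in\mathcal{T}\}})_{n\in\mathbb{Z}}$.
\end{proof}

For a graph $H$, write
\[\Delta_Hv(x):=\sum_{y:\{x,y\}\in E(H)}(v(y)-v(x)),\]
which is taken to be zero for $x\notin V(H)$. The only estimate we use between cut-times is the following familiar property of electrical currents.

\begin{lem}\label{finite}
Let $H$ be a finite connected graph, and let $g:V(H)\to\mathbb{R}$ sum to zero. Then $\Delta_Hv=g$ has a solution, unique up to an additive constant, and $|v(y)-v(x)|\leq\sum_z|g(z)|$ for every edge $\{x,y\}$ of $H$.
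\end{lem}
\begin{proof}
The matrix $\Delta_H$ is symmetric and its kernel consists of the constants, which gives the first claim. Suppose $v(x)<v(y)$, and sum the equation over $A:=\{z:v(z)\leq v(x)\}$. Edges inside $A$ cancel and edges leaving $A$ contribute positive terms, so $v(y)-v(x)\leq\sum_{z\in A}g(z)$.
\end{proof}

We next define three sequences, which measure resistance, distance and volume along the path. Given $n\in\mathbb{Z}$, let $s,t$ be the consecutive cut-times with $s\leq n<t$. Let $H$ be the graph traced by $S_s,\dots,S_t$, and let $v$ solve $\Delta_Hv=\one_{S_s}-\one_{S_t}$. With $\tilde{\G}$ denoting the graph traced by the two-sided walk, set
\begin{gather*}
r_n:=v(S_{n+1})-v(S_n),\qquad b_n:=d_H(S_s,S_{n+1})-d_H(S_s,S_n),\\
w_n:=\frac{\deg_{\tilde{\G}}(S_n)}{\#\{m\in\mathbb{Z}:S_m=S_n\}}.
\end{gather*}
These are bounded: $|r_n|\leq2$ by Lemma \ref{finite}, $|b_n|\leq1$ and $0<w_n\leq2d$.

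\begin{lem}\label{lln}
There are deterministic $\rho,\delta,\nu\in(0,\infty)$ such that, almost surely,
\[\frac1n\sum_{m=1}^{n}(r_m,b_m,w_m)\to(\rho,\delta,\nu).\]
\end{lem}
\begin{proof}
The vector $(r_n,b_n,w_n)$ is a fixed bounded function of the sequence of steps shifted by $n$. By the ergodic theorem the averages converge to its mean, and $\nu=\mathbf{E}w_0>0$. In the notation above, $S_s\notin S_{(s,t]}$, so $S_{s+1}$ is the only neighbour of $S_s$ in $H$, and $v(S_{s+1})-v(S_s)=\Delta_Hv(S_s)=1$. Hence
\[\sum_{s\leq m<t}r_m=v(S_t)-v(S_s)=-\sum_xv(x)\Delta_Hv(x)=\sum_{\{x,y\}\in E(H)}(v(y)-v(x))^2\geq1.\]
Also $\sum_{s\leq m<t}b_m=d_H(S_s,S_t)\geq1$. As cut-times have density $q$, we obtain $\rho,\delta\geq q>0$.
\end{proof}

From now on we fix a path for which Lemmas \ref{cut} and \ref{lln} hold, and allow error terms to depend on it. Put $T_0:=0$, whether or not this is a cut-time, and $C_k:=S_{T_k}$. For $k\geq0$, the \emph{block} $\G_k$ is the graph traced by $S$ during $[T_k,T_{k+1}]$, and we abbreviate $\Delta_{\G_k}$ to $\Delta_k$. For $k\geq1$, the block $\G_k$ meets the earlier blocks only in the vertex $C_k$. Thus $\Delta_\G=\sum_{k\geq0}\Delta_k$, and any functions given on the separate blocks can be glued into one function on $V(\G)$ by adding a constant to each in turn. In particular, there is a function $h$ on $V(\G)$ with
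\[\Delta_kh=\one_{C_k}-\one_{C_{k+1}},\qquad k\geq0.\]
For the same reason, $d_\G(0,x)=d_\G(0,C_k)+d_{\G_k}(C_k,x)$ when $x\in V(\G_k)$. It follows that
\begin{equation}\label{incr}
h(S_{n+1})-h(S_n)=r_n,\qquad d_\G(0,S_{n+1})-d_\G(0,S_n)=b_n,\qquad n\geq T_1.
\end{equation}
Finally, the sets $V_0:=S_{[0,T_1]}$ and $V_k:=S_{(T_k,T_{k+1}]}$, $k\geq1$, partition $V(\G)$. If $k\geq1$, then the two-sided walk visits $V_k$ only during $(T_k,T_{k+1}]$. Therefore $\deg_{\tilde{\G}}=\deg_\G$ on $V_k$, and for any function $f$,
\begin{equation}\label{vol}
\sum_{x\in V_k}\deg_\G(x)f(x)=\sum_{T_k<m\leq T_{k+1}}w_mf(S_m),\qquad k\geq1.
\end{equation}

\section{Scaling limits and return probability}\label{scal}

The main step is to show that, on functions growing like a power, inverting $L$ amounts to integrating twice. We will use the following consequence of summation by parts: if $n^{-1}\sum_{m=1}^na_m\to a$ and $p\geq0$, then
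\begin{equation}\label{abel}
\frac{1}{n^{p+1}}\sum_{m=1}^n\left(a_mm^p+o(m^p)\right)\to\frac{a}{p+1}.
\end{equation}

\begin{lem}\label{poisson}
Let $f:V(\G)\to\mathbb{R}$ satisfy $f(S_n)\sim cn^p$ as $n\to\infty$, where $c>0$ and $p\geq0$. Then there is a function $u:V(\G)\to\mathbb{R}$ such that
\[Lu=f,\qquad u(S_n)\sim\frac{\nu\rho\,c}{(p+1)(p+2)}\,n^{p+2}.\]
\end{lem}
\begin{proof}
Let $g(x):=\deg_\G(x)f(x)$, and let $F_k$ be the sum of $g$ over $V_0\cup\dots\cup V_{k-1}$, with $F_0:=0$. By Lemma \ref{finite} and gluing, there is a function $u$ with
\[\Delta_ku=g\one_{V_k}+F_k\one_{C_k}-F_{k+1}\one_{C_{k+1}},\qquad k\geq0,\]
since each right-hand side sums to zero. Adding these equations gives $\Delta_\G u=g$, that is, $Lu=f$.

To find the growth of $u$, note that (\ref{vol}), (\ref{abel}) and $T_{k+1}\sim T_k$ imply
\[F_k\sim\frac{\nu c}{p+1}T_k^{p+1},\qquad\sum_{x\in V_k}|g(x)|=O\left((T_{k+1}-T_k)T_{k+1}^p\right)=o\left(T_k^{p+1}\right).\]
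On the block $\G_k$ we compare $u$ with $F_kh$. The function
\[\Delta_k(u-F_kh)=g\one_{V_k}-(F_{k+1}-F_k)\one_{C_{k+1}}\]
has absolute sum at most $2\sum_{x\in V_k}|g(x)|$. So by Lemma \ref{finite} and (\ref{incr}), uniformly over $T_k\leq n<T_{k+1}$ as $k\to\infty$,
\[u(S_{n+1})-u(S_n)=F_kr_n+o\left(T_k^{p+1}\right)=\frac{\nu c}{p+1}\,r_nn^{p+1}+o\left(n^{p+1}\right).\]
Now sum over $n$ and apply (\ref{abel}) again.
\end{proof}

Set $\kappa:=2/(\nu\rho)$ and $c_k:=(2/\kappa)^k/(2k)!$. Starting from $u_0:=1$, the lemma yields functions $u_k$, $k\geq1$, with $Lu_k=u_{k-1}$ and $u_k(S_n)\sim c_kn^{2k}$. They satisfy (\ref{binom}), where no question of integrability arises because $X_m$ takes finitely many values. We label the vertices of $\G$ by
\[\ell(x):=\min\{m\geq0:S_m=x\},\qquad\ell_n(x):=n^{-1/2}\ell(x).\]
Each set $\{\ell\leq R\}$ is finite. Hence, for every $k\geq1$ and $\varepsilon>0$, there is a finite $K$ such that
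\begin{equation}\label{approx}
\left|u_k(x)-c_k\ell(x)^{2k}\right|\leq\varepsilon c_k\ell(x)^{2k}+K,\qquad x\in V(\G).
\end{equation}
This is enough to identify the limit of the transition probabilities.

\begin{lem}\label{kernel}
Let $m_n$ be non-negative integers with $m_n/n\to t\in[0,\infty)$. Let $\phi:\mathbb{R}_+^2\to\mathbb{R}$ be bounded and continuous, and put $\bar\phi(a):=E\phi(a,|a+B_{\kappa t}|)$. Then, for every $R>0$,
\[\max_{x:\,\ell_n(x)\leq R}\left|\mathbf{E}_x^\G\phi\left(\ell_n(x),\ell_n(X_{m_n})\right)-\bar\phi(\ell_n(x))\right|\to0.\]
\end{lem}
\begin{proof}
Let $x_n$ attain the maximum. By passing to subsequences, we may assume that $\ell_n(x_n)\to a\in[0,R]$. As $\bar\phi$ is continuous, it then suffices to show that $\ell_n(X_{m_n})\Rightarrow|a+B_{\kappa t}|$ under $\mathbf{P}^\G_{x_n}$.

By (\ref{approx}), $n^{-i}u_i(x_n)\to c_ia^{2i}$ for each $i\geq0$ (with $0^0=1$). Thus (\ref{binom}) gives
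\begin{align*}
n^{-k}\mathbf{E}^\G_{x_n}u_k(X_{m_n})\to\sum_{j=0}^k\frac{t^j}{j!}c_{k-j}a^{2k-2j}
&=c_k\sum_{j=0}^k\binom{2k}{2j}a^{2k-2j}\frac{(2j)!}{2^jj!}(\kappa t)^j\\
&=c_kE\left[(a+B_{\kappa t})^{2k}\right].
\end{align*}
Taking expectations in (\ref{approx}), and letting $n\to\infty$ and then $\varepsilon\to0$, we deduce that
\[\mathbf{E}^\G_{x_n}\left[\ell_n(X_{m_n})^{2k}\right]\to E\left[(a+B_{\kappa t})^{2k}\right],\qquad k\geq1.\]
After both variables are multiplied by an independent uniform sign, the odd moments vanish, so all moments converge. Convergence of all moments implies convergence in law when the limit has a finite moment generating function \cite[Theorems 30.1 and 30.2]{Bill}, as it does here. It remains to take absolute values.
\end{proof}

To pass to processes we use Aldous's criterion \cite{Aldous}, in the following form \cite[Theorems 16.10 and 16.11]{Kall}. Suppose that the finite-dimensional distributions of real c\`adl\`ag processes $Z^n$ converge to those of a continuous process $Z$. Suppose also that $Z^n_{\tau_n+\varepsilon_n}-Z^n_{\tau_n}\to0$ in probability whenever $\tau_n$ are uniformly bounded $Z^n$-stopping times and $\varepsilon_n$ are positive constants tending to $0$. Then $Z^n\Rightarrow Z$.

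\begin{lem}\label{label}
Under $\mathbf{P}_0^\G$, the processes $Z^n_t:=\ell_n(X_{\lfloor nt\rfloor})$ converge in law to $Z_t:=|B_{\kappa t}|$.
\end{lem}
\begin{proof}
Let $\tau_n$ be $Z^n$-stopping times bounded by a constant $T$, so that $\sigma_n:=\lfloor n\tau_n\rfloor$ are stopping times for $X$. Since $Lu_1=1$, the process $u_1(X_m)-m$ is a martingale. Optional stopping and (\ref{approx}), with $k=1$ and $\varepsilon=1/2$, give
\begin{equation}\label{second}
\mathbf{E}_0^\G\left[(Z^n_{\tau_n})^2\right]\leq\frac{2\kappa}{n}\left(u_1(0)+nT+K\right)=O(1).
\end{equation}
Because $Z^n_{\tau_n}$ is therefore tight, the strong Markov property and Lemma \ref{kernel} show that, with $m_n$ and $\phi$ as in that lemma,
\begin{equation}\label{cond}
\mathbf{E}_0^\G\left[\phi\left(Z^n_{\tau_n},\ell_n(X_{\sigma_n+m_n})\right)\,\middle|\,X_0,\dots,X_{\sigma_n}\right]-\bar\phi(Z^n_{\tau_n})\to0\quad\mbox{in }L^1(\mathbf{P}_0^\G).
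\end{equation}

Both hypotheses of the criterion follow from (\ref{cond}). First, let $0=t_0<t_1<\dots<t_j$, and let $\psi_0,\dots,\psi_j$ be bounded and continuous. Take $\tau_n=t_{j-1}$, $m_n=\lfloor nt_j\rfloor-\lfloor nt_{j-1}\rfloor$ and $\phi(a,b)=\psi_j(b)$. Then, at a cost of $o(1)$, the last factor in $\mathbf{E}_0^\G\prod_{i=0}^j\psi_i(Z^n_{t_i})$ can be replaced by $Q_{t_j-t_{j-1}}\psi_j(Z^n_{t_{j-1}})$, where $Q_t\psi(a):=E\psi(|a+B_{\kappa t}|)$ is the semigroup of $Z$. As $Z^n_0=0$ and $Q_t$ preserves bounded continuous functions, induction on $j$ gives convergence of the finite-dimensional distributions.

Second, $\lfloor n(\tau_n+\varepsilon_n)\rfloor-\sigma_n$ is either $\lfloor n\varepsilon_n\rfloor$ or $\lfloor n\varepsilon_n\rfloor+1$. Apply (\ref{cond}) with each of these as $m_n$, and with $\phi(a,b)=|a-b|\wedge1$. Here $t=0$, so $\bar\phi=0$, and hence $Z^n_{\tau_n+\varepsilon_n}-Z^n_{\tau_n}\to0$ in probability.
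\end{proof}

Both parts of the main theorem now come from the identity $X_m=S_{\ell(X_m)}$.

\begin{proof}[Proof of Theorem \ref{main}]
For $s\in n^{-1/2}\mathbb{Z}_+$, define
\[D^n(s):=n^{-1/2}d_\G(0,S_{s\sqrt n}),\qquad W^n(s):=n^{-1/4}S_{s\sqrt n},\]
and interpolate linearly. The processes in (a) and (b) are exactly $D^n\circ Z^n$ and $W^n\circ Z^n$. Note that composition is continuous, for locally uniform convergence, at any pair of continuous functions.

By (\ref{incr}) and Lemma \ref{lln}, $d_\G(0,S_m)/m\to\delta$, and so $D^n(s)\to\delta s$ locally uniformly. Lemma \ref{label} then gives (a), with $\kappa_1:=\delta^2\kappa$.

For (b), let $S$ be random again. A step of $S$ has covariance matrix $d^{-1}I$, so Donsker's theorem gives $W^n\Rightarrow(W^{(d)}_{s/d})_{s\geq0}$. Lemma \ref{label} holds for almost every path, with a limit that does not depend on the path. Hence, for bounded continuous functionals $\Phi$ and $\Psi$, dominated convergence yields
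\[\mathbb{E}\left[\Phi(W^n)\Psi(Z^n)\right]=\mathbf{E}\left[\Phi(W^n)\,\mathbf{E}_0^\G\Psi(Z^n)\right]=\mathbf{E}\left[\Phi(W^n)\right]E\left[\Psi(Z)\right]+o(1).\]
So $W^n$ and $Z^n$ converge jointly under $\mathbb{P}$ to independent limits, and $W^n\circ Z^n\Rightarrow(W^{(d)}_{|B_{\kappa t}|/d})_{t\geq0}$. By Brownian scaling, this is (b) with $\kappa_2:=\kappa/d^2$.
\end{proof}

We finish by reading off the return probability from the function $h$.

\begin{proof}[Proof of Theorem \ref{return}]
Write $p_n:=\mathbf{P}_0^\G(X_{2n}=0)/\deg_\G(0)$. Adding the equations that define $h$ gives $\Delta_\G h=\one_0$. As $X$ can be at $0$ only at even times,
\[\sum_{m<n}p_m=\sum_{m<2n}\mathbf{E}_0^\G Lh(X_m)=\mathbf{E}_0^\G h(X_{2n})-h(0).\]
By (\ref{incr}) and Lemma \ref{lln}, $h(x)\sim\rho\ell(x)$ as $\ell(x)\to\infty$. By Lemma \ref{label} and (\ref{second}), $\mathbf{E}_0^\G Z^n_2\to E|B_{2\kappa}|=2\sqrt{\kappa/\pi}$. Consequently $\sum_{m<n}p_m\sim2\gamma n^{1/2}$, where $\gamma:=\rho\sqrt{\kappa/\pi}$.

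The operator $P_\G$ is a self-adjoint contraction for the $L^2$ norm weighted by $\deg_\G$, so $p_n=\|P_\G^n\one_0\|^2/\deg_\G(0)^2$ is non-increasing. Thus $p_n$ lies between the averages of $p_m$ over $[n,(1+\varepsilon)n]$ and over $[(1-\varepsilon)n,n]$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives $n^{1/2}p_n\to\gamma$.
\end{proof}

\end{document}
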